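\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}

\newcommand{\defbold}{\textbf}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}{\overline}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\N}{\mathrm{N}}

\begin{document}

\title{A short proof of Reid's theorem on distal actions on coset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a group $H$ of automorphisms of a totally disconnected, locally compact group $G$ has an equicontinuous symmetric generating set, and let $R$ be the intersection of the open $H$-invariant subgroups. A theorem of C.~D.~Reid characterizes the closed invariant subgroups $K$ that contain $R$ in four ways, among them distality and equicontinuity of $H$ near the trivial coset of $G/K$. We prove the full theorem from first principles. The main simplification is a direct construction, by one compactness argument, of open invariant subgroups arbitrarily close to $R$. It also gives the existence of reduced envelopes without any topological dynamics.
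\end{abstract}

\tableofcontents

\section{Introduction}

When a group acts by automorphisms on a totally disconnected, locally compact (\tdlc) group, one can ask how small the invariant open subgroups can be, and how this is reflected in the dynamics. P.-E.~Caprace and N.~Monod showed that if the open normal subgroups of a compactly generated \tdlc group have trivial intersection, then they form a base at the identity (\cite[Corollary~4.1]{CM}). C.~D.~Reid studied the question for flat actions in \cite{ReidFlat}, and answered it in \cite{ReidDistal} for all equicontinuously generated actions on coset spaces. The purpose of this article is to give a short, self-contained proof of the main theorem of \cite{ReidDistal}.

\begin{defn}
Let $G$ be a \tdlc group, let $H \le \Aut(G)$, and let $K \le G$ be closed and $H$-invariant. Then $G$ acts on $G/K$ by left translation, and $H$ acts by $h(gK) = h(g)K$.

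A subset $S$ of $H$ is \defbold{equicontinuous at} $x \in G/K$ if, for every identity neighbourhood $U$ in $G$, there is a neighbourhood $O$ of $x$ such that $s(O) \subseteq Us(x)$ for all $s \in S$. (This is equicontinuity for the right uniformity.) The group $H$ is \defbold{equicontinuously generated} if it has a generating set $S = S\inv$ that is equicontinuous at every point of $G$.

Points $x,y \in G/K$ are \defbold{proximal} if there is a net $(h_i)$ in $H$ such that $(h_i(x))$ and $(h_i(y))$ converge to the same point of $G/K$. A point is \defbold{distal} if it is proximal only to itself. The action of $H$ is \defbold{N-distal} if all points in some neighbourhood of the trivial coset are distal, and \defbold{N-equicontinuous} if $H$ is equicontinuous at all points in some neighbourhood of the trivial coset.

Write $\mc{V}$ for the set of open $H$-invariant subgroups of $G$. Their intersection is the \defbold{discrete residual} $\Res_G(H)$.
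\end{defn}

\begin{thmintro}[Reid \cite{ReidDistal}; see \S\ref{sec:main}]\label{thm:main}
Suppose that $H$ is an equicontinuously generated group of automorphisms of a \tdlc group $G$. For a closed $H$-invariant subgroup $K$ of $G$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item the action of $H$ on $G/K$ is N-equicontinuous;
\item the action of $H$ on $G/K$ is N-distal;
\item the trivial coset has a neighbourhood $N \subseteq G/K$ such that $y \in \ol{Hx}$ whenever $x,y \in N$, the set $\ol{Hx}$ is compact and $x \in \ol{Hy}$;
\item the sets $VK/K$, for $V \in \mc{V}$, form a neighbourhood base at the trivial coset;
\item $K$ contains $\Res_G(H)$.
\end{enumerate}
\end{thmintro}

Most of the work in the original proof goes into two implications. Write $R = \Res_G(H)$.

For (v) $\Rightarrow$ (i), the argument in \cite{ReidDistal} first shows that $H$ is distal on $G/R$. It applies to this action Ellis's theorem on distal flows and a generalization, proved in \cite{ReidEqui}, of a theorem of Auslander, Glasner and Weiss \cite{AGW}. It then shows that $\N_G(R)$ is open, proves equicontinuity on the group $\N_G(R)/R$, and transfers the result to $G/K$. We avoid all of these steps by the following observation (Proposition~\ref{prop:residual}): if $U$ is a compact open subgroup and $V \in \mc{V}$ is small enough, then $(U \cap V)R$ already belongs to $\mc{V}$. Equicontinuity follows by a one-line computation with cosets.

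The existence of such subgroups is the `stable residual' property of \cite{ReidDistal}, and our contribution is the direct proof. The use of compactness on a filtering family is modelled on \cite[Proposition~2.5]{CM} and \cite[Theorem~3.3]{ReidWesolek}, which treat normal subgroups of a compactly generated group by means of a Cayley--Abels graph. Here we need neither a graph nor any normality of $R$. The passage from an invariant set to its stabilizer is taken from \cite{ReidDistal}.

For (iii) $\Rightarrow$ (iv), the original proof again quotes the main theorem of \cite{ReidEqui} on zero-dimensional spaces. Other approaches to results of this kind have since been given by Dai \cite{Dai}, using cones and thick sets, and for compact metric spaces by Donoso, Maass and Petite \cite{DMP}, using horoballs. We use none of these theorems, but we do keep one idea of Reid's. The descending sequence called $(D_n)$ below comes from \cite[Lemma~2.5]{ReidEqui}, which has antecedents in \cite{CM} and \cite{CRW}. In \cite{ReidEqui}, compactness of these sets rests on finiteness results derived from the Arzel\`a--Ascoli theorem. On a coset space it is enough to notice that they have open stabilizers.

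The implication (ii) $\Rightarrow$ (iii) is a case of the classical Auslander--Ellis theorem, whose short proof we include. Thus the only result we assume, beyond general topology, is Van Dantzig's theorem: the compact open subgroups of a \tdlc group form a base of identity neighbourhoods.

\begin{notn}
Throughout, $G$, $H$ and $K$ are as in Theorem~\ref{thm:main}, and $R = \Res_G(H)$. Fix an equicontinuous generating set $S$ of $H$ with $1 \in S = S\inv$, and write $S^n$ for the set of products of $n$ elements of $S$, with $S^0 = \{1\}$. For $T \subseteq H$ and a subset $A$ of $G$ or of $G/K$, put $TA = \bigcup_{t \in T}t(A)$. As $S$ is symmetric, $A$ is $H$-invariant as soon as $SA \subseteq A$. The trivial coset in $G/K$ is denoted by $o$. The space $G/K$ is Hausdorff, and the sets $Ux$, for compact open subgroups $U$ of $G$, form a base of compact open neighbourhoods of $x \in G/K$.
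\end{notn}

\section{Actions on coset spaces}

\subsection{Preliminaries on open stabilizers}

We use the hypothesis on $S$ only through the following consequence of equicontinuity at the identity: if $W$ is an open subgroup of $G$, then
\begin{equation}\label{eq:equi}
\bigcap_{s \in S}s(W) = \{g \in G \mid s(g) \in W \text{ for all } s \in S\} \quad \text{is an open subgroup.}
\end{equation}

\begin{defn}
The \defbold{stabilizer} of a subset $A$ of $G$ or of $G/K$ is the subgroup $G_A = \{g \in G \mid gA = A\}$.
\end{defn}

\begin{lem}\label{lem:stab}
Let $A$ be a subset of $G$ or of $G/K$ with open stabilizer. Then $A$ is clopen, and both $\bigcup_{s \in S}s(A)$ and $\bigcap_{s \in S}s(A)$ have open stabilizer. If $A$ is $H$-invariant, then $G_A \in \mc{V}$.
\end{lem}

\begin{proof}
Both $A$ and its complement are unions of $G_A$-orbits, and these orbits are open. For $h \in H$ we have $h(gA) = h(g)h(A)$, so $h(G_A) = G_{h(A)}$. This gives the last assertion. It also shows that $\bigcap_{s \in S}s(G_A)$, which is open by (\ref{eq:equi}), stabilizes every $s(A)$, and hence their union and their intersection.
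\end{proof}

\subsection{Open subgroups close to the discrete residual}

\begin{prop}\label{prop:residual}
For every compact open subgroup $U$ of $G$, there is $V \in \mc{V}$ such that $(U \cap V)R \in \mc{V}$.
\end{prop}

\begin{proof}
Let $W = \bigcap_{s \in S}s(U)$, which is open by (\ref{eq:equi}). The compact set $U \smallsetminus WR$ is disjoint from $R = \bigcap\mc{V}$. Since $\mc{V}$ consists of closed sets and is closed under finite intersections, some $V \in \mc{V}$ satisfies $U \cap V \subseteq WR$. As $R \le V$, we can put
\[
A = (U \cap V)R = UR \cap V.
\]
Then $A \subseteq WR \cap V$, so for all $s \in S$ we have
\[
s(A) \subseteq s(W)R \cap V \subseteq UR \cap V = A.
\]
Thus $A$ is $H$-invariant. Its stabilizer contains $U \cap V$, so $G_A \in \mc{V}$ by Lemma~\ref{lem:stab}. In particular $G_A$ also contains $R$, whence $A \subseteq G_A$. Conversely, $G_A \subseteq A$ because $1 \in A$. Hence $A = G_A \in \mc{V}$.
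\end{proof}

\subsection{Distal points and compact invariant sets}

The next lemma is a form of the Auslander--Ellis theorem. The proof is the standard one, including the Ellis--Numakura argument for the existence of an idempotent; see \cite{Auslander} and \cite{Ellis}.

\begin{lem}\label{lem:distal}
Let $M \subseteq G/K$ be compact and $H$-invariant. If $y \in G/K$ is distal and $\ol{Hy}$ meets $M$, then $y \in M$.
\end{lem}

\begin{proof}
Extend the action of $H$ to the one-point compactification $X$ of $G/K$, and let $E$ be the closure of the image of $H$ in the compact product space $X^X$. The maps $p \mapsto hp$ (for $h \in H$) and $p \mapsto pq$ (for $q \in X^X$) are continuous, so $E$ is a semigroup under composition. Every element of $E$ maps $M$ into $M$. The compact set $Ey$ contains $Hy$, so it meets $M$. Hence $\{p \in E \mid p(y) \in M\}$ is a nonempty compact semigroup.

By Zorn's lemma it contains a minimal nonempty compact semigroup $T$. Let $p \in T$. Minimality gives $Tp = T$, so the compact semigroup $\{q \in T \mid qp = p\}$ is nonempty and therefore equals $T$. Thus $p^2 = p$. If $(h_i)$ is a net in $H$ converging to $p$, then both $(h_i(y))$ and $(h_i(p(y)))$ converge to $p(y) \in M$. Since $y$ is distal, $y = p(y) \in M$.
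\end{proof}

\subsection{The dynamical characterization}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) $\Rightarrow$ (ii).
Choose a compact open subgroup $U$ such that $H$ is equicontinuous at every point of $Uo$. Equicontinuity at the fixed point $o$ gives a neighbourhood $O$ of $o$ with $HO \subseteq Uo$. Suppose that $x \in O$ is proximal to $y$, say $h_i(x) \to z$ and $h_i(y) \to z$. Then $z \in Uo$, so $H$ is equicontinuous at $z$. Given a compact open subgroup $W$, it follows on applying $h_i\inv$ that $x,y \in Wh_i\inv(z)$ for large $i$, and hence $y \in Wx$. As $W$ is arbitrary, $y = x$. Thus $O$ consists of distal points.

\medskip

(ii) $\Rightarrow$ (iii).
Let $N$ be a neighbourhood of $o$ consisting of distal points, and apply Lemma~\ref{lem:distal} with $M = \ol{Hx}$.

\medskip

(iii) $\Rightarrow$ (iv).
Let $U$ be a compact open subgroup with $Uo \subseteq N$. It suffices to find $V \in \mc{V}$ with $Vo \subseteq Uo$. For $n \ge 0$, put
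\[
C_n = \{x \in G/K \mid S^nx \subseteq Uo\} \qquad \text{and} \qquad D_n = S^nC_n.
\]
We have $C_0 = Uo$ and $C_{n+1} = \bigcap_{s \in S}s(C_n)$. By repeated use of Lemma~\ref{lem:stab}, all the sets $C_n$ and $D_n$ have open stabilizer and are clopen. They lie in $Uo$, so they are compact. Both sequences are descending, because $C_{n+1} \subseteq SC_{n+1} \subseteq C_n$. The set $C_\infty = \bigcap_n C_n = \{x \mid Hx \subseteq Uo\}$ is compact and $H$-invariant.

Let $y \in \bigcap_n D_n$. Then $Hy$ meets every $C_n$, so by compactness there is a point $x \in \ol{Hy} \cap C_\infty$. Now (iii) gives $y \in \ol{Hx} \subseteq C_\infty \subseteq C_1$. Thus the descending compact sets $D_n \smallsetminus C_1$ have empty intersection, so $S^nC_n \subseteq C_1$ for some $n$. This says that $C_n = C_{n+1}$, so $C_n$ is $H$-invariant. By Lemma~\ref{lem:stab} its stabilizer $V$ belongs to $\mc{V}$, and since $o \in C_n$ we have $Vo \subseteq C_n \subseteq Uo$.

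\medskip

(iv) $\Rightarrow$ (v).
We have $Ro \subseteq \bigcap_{V \in \mc{V}}Vo = \{o\}$, that is, $R \le K$.

\medskip

(v) $\Rightarrow$ (i).
By Proposition~\ref{prop:residual}, there is a compact open subgroup $U_0$ with $U_0R \in \mc{V}$. We show that $H$ is equicontinuous at $go$ for every $g \in U_0$. Let $U$ be an open normal subgroup of $U_0$; such subgroups form a base at the identity, since open subgroups of $U_0$ have finite index. By Proposition~\ref{prop:residual} again, some $V \in \mc{V}$ is contained in $UR$. Given $h \in H$, write $h(g) = ur$ with $u \in U_0$ and $r \in R$. As $R \le V$ and $R$ fixes $o$,
\[
h(gVo) = urVo = uVo \subseteq uUo = Uuo = Uh(go).
\]
The neighbourhood $gVo$ of $go$ does not depend on $h$, so $H$ is equicontinuous at $go$.
\end{proof}

\section{Existence of reduced envelopes}

The principal application of Theorem~\ref{thm:main} in \cite{ReidDistal} is the existence of reduced envelopes. We finish by noting that this needs only Proposition~\ref{prop:residual}.

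\begin{defn}
A \defbold{reduced envelope} for $L \le G$ is an open subgroup $E \ge L$ such that $|E:E \cap O|$ is finite for every open subgroup $O$ of $G$ with $|L:L \cap O|$ finite.
\end{defn}

\begin{cor}[Reid \cite{ReidDistal}]
If the conjugation action of $L \le G$ on $G$ is equicontinuously generated, then $L$ has a reduced envelope.
\end{cor}

\begin{proof}
Take $H$ to be the group of automorphisms induced by $L$. By Proposition~\ref{prop:residual}, some $V \in \mc{V}$ contains $R$ as a cocompact subgroup. Put $E = LV$, and let $O$ be an open subgroup with $|L:L \cap O|$ finite. Then $O$ has finitely many $L$-conjugates, so $W = V \cap \bigcap_{l \in L}lOl\inv$ belongs to $\mc{V}$. Being open and containing $R$, the group $W$ has finite index in $V$. Each inclusion in the chain $(L \cap O)W \le LW \le E$ therefore has finite index, and the first group is contained in $O$.
\end{proof}

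\end{document}
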